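\documentclass[prl,10pt,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\GN{G_{\rm N}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cA{{\cal A}}
\def\cR{{\cal R}}
\def\cD{{\cal D}}
\def\ph{\phi_{\rm H}}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}
\begin{document}

\title{On the Zeroth Law and Horizon Rigidity in Horndeski Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Horndeski black holes whose scalar kinetic term $X$ is nonzero at the horizon, the temperature $T=(\cG-2X\cG_X)\kappa/2\pi$ has been proposed and tested on homogeneous horizons. Other work keeps $\kappa/2\pi$ and changes the entropy. We show that the zeroth law decides between the two. On a stationary horizon that is a level set of the scalar, the field equations make $T$ constant even when $\kappa$ and $X$ vary, and we derive the first law in the same generality. We construct tidal deformations on which $T$ is, up to a constant factor, the only uniform quantity of the form $f(X)\kappa$. Their horizons are singular, and this cannot be avoided. For generic $\cG(X)$, a regular vacuum horizon with this hair has constant curvature even if it rotates, and in four dimensions an analytic static solution with a spherical horizon is spherically symmetric, whatever its asymptotics.
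\end{abstract}

\maketitle

Horndeski theories \cite{Horndeski} are the scalar-tensor theories with second order field equations. Many of their exact black holes \cite{Rinaldi,Cisterna,Babichev} carry a scalar $\phi$ that grows linearly with proper distance from the horizon. The kinetic term $X=-\frac12(\partial\phi)^2$ is then finite and nonzero there, but $\phi$ is not differentiable at the bifurcation surface.

The laws of black hole mechanics \cite{BCH} extend to any covariant theory if the fields are smooth at the horizon, with temperature $\kappa/2\pi$ and Wald's entropy \cite{Wald}. Feng, Liu, L\"u and Pope found that this prescription fails for the solutions just described \cite{Feng}. Hajian, Liberati, Sheikh-Jabbari and Vahidinia (HLSV) \cite{HLSV} then argued from the propagation of gravitons that the temperature should be
\begin{equation}\label{T}
T=\cH\,\frac{\kappa}{2\pi},\qquad \cH:=\cG-2X\cG_X ,
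\end{equation}
where $\cG$ is the coupling to the Ricci scalar. They verified the first law with the area entropy for five solutions, all with homogeneous horizons.

The proposal has remained in dispute. Minamitsuji and Maeda computed the Iyer--Wald charge for static spherical solutions of all Horndeski theories and kept $\kappa/2\pi$ as the temperature \cite{MM}. A recent analysis of corrections to Wald's entropy, also in spherical symmetry, makes the same choice \cite{Liu}. The first law fixes only the product $T\delta S$, so along a one-parameter family either choice works. The zeroth law could separate them, but it is empty on a homogeneous horizon. Its existing proofs in Horndeski gravity \cite{Sang,Paul} treat the fields as regular at the horizon and assume a smooth limit to Einstein gravity. Non-uniform $\kappa$ has meanwhile been seen numerically for some rotating hairy black holes \cite{Candan}.

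In this Letter we drop the homogeneity of the horizon. The main observation is that the momentum constraint on surfaces of constant $\phi$ makes $\cH\kappa$ uniform, while allowing each factor to vary. A second combination of the field equations ties $X$ to the curvature of the horizon. Distorting the horizon therefore changes $\kappa$ from point to point and singles out \eqref{T}. Requiring instead that the metric stay regular forbids the distortion.

We begin with the radial form of the field equations. We then derive the zeroth and first laws, the horizon equation and the rigidity theorem, and apply them in three examples. The longer proofs are in the supplemental material.

\head{Horndeski gravity on surfaces of constant $\phi$}

We work in $d\ge3$ dimensions with the action $(16\pi\GN)^{-1}\int\sqrt{-g}\,({\cal L}-F_{\mu\nu}F^{\mu\nu})$, where $F=dA$ and
\begin{equation}\label{L}
{\cal L}=G_2-G_3\Box\phi+\cG R+\cG_X\big[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\big].
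\end{equation}
Here $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, and $G_2,G_3,\cG$ are smooth functions of $\phi$ and $X$ for $X<0$. The quintic Horndeski term is treated in the supplemental material.

Set $N=(-2X)^{-1/2}$ and regard the couplings as functions of $(\phi,N)$. \emph{A prime denotes $\partial/\partial N$.} The level sets of $\phi$ have unit normal $\nu_\mu=N\partial_\mu\phi$, metric $h_{ij}$, derivative $\cD_i$, scalar curvature $R_h$, Einstein tensor $\mathsf G^i_j$ and extrinsic curvature $K_{ij}$. With $\mathsf a_\mu=-\cD_\mu\ln N$ one has
\begin{align}
N\phi_{\mu\nu}&=K_{\mu\nu}+2\nu_{(\mu}\mathsf a_{\nu)}-\nu_\mu\nu_\nu\,\nu\!\cdot\!\nabla\ln N,\label{hess}\\
R&=R_h+K^2-K_{ij}K^{ij}-2\nabla_\mu(K\nu^\mu-\mathsf a^\mu).\nonumber
\end{align}
Integration by parts gives the known decomposition \cite{Gleyzes,HLSV}
\begin{equation}\label{Ldec}
{\cal L}\simeq V+CK+\cG R_h+\cH(K^2-K_{ij}K^{ij}),
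\end{equation}
with $V=G_2-\psi_\phi/N$, $C=(2\cG_\phi-G_3)/N-\psi$ and $\psi'=G_3/N^2$.

We choose coordinates with $ds^2=N^2d\phi^2+h_{ij}dx^idx^j$ and the gauge $A_\phi=0$. A dot denotes the derivative along the coordinate $\phi$. Define $E_{ij}=\frac12\dot h_{ij}=NK_{ij}$ and
\begin{equation}\label{UBZ}
U=NV,\quad B=N\cG,\quad Z=\cH/N,
\end{equation}
so that $B'=\cH=NZ$. The momentum conjugate to $h_{ij}$ is $\pi^{ij}=\sqrt{-h}P^{ij}$, where
\begin{equation}
P^i_j=Z(E\delta^i_j-E^i_j)+\tfrac12C\delta^i_j .
\end{equation}
The vacuum field equations are
\begin{align}
&U'+C'E+B'R_h+Z'(E^2-E_{ij}E^{ij})=0,\label{E1}\\
&\cD_jP^j_i=0,\label{E2}\\
&\frac{\dot\pi^i_j}{\sqrt{-h}}=\tfrac12\delta^i_j\big[U+CE+Z(E^2-E_{kl}E^{kl})\big]\nonumber\\
&\qquad\qquad-B\,\mathsf G^i_j+(\cD^i\cD_j-\delta^i_j\cD^2)B .\label{E3}
\end{align}
The Maxwell field adds the components of its stress tensor. Since $d\phi\ne0$, the scalar equation follows from the Bianchi identity.

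\noindent\textbf{Conical horizons.} Let all fields be invariant under $\xi=\partial_t$, and write
\begin{equation}
h=-n^2dt^2+\sigma_{ab}(dx^a+w^adt)(dx^b+w^bdt).
\end{equation}
We say that $\xi$ has a \emph{conical horizon} at $\phi=\ph$ if the fields are smooth in $s=\phi-\ph\ge0$ and $x^a$, with $N$ and $\sigma_{ab}$ positive, and
\begin{equation}\label{conical}
\begin{gathered}
n=n_1(x)\,s+O(s^2),\quad n_1>0,\\
w^a=O(s^2),\quad A_t=O(s^2),\quad \dot A_a=O(s).
\end{gathered}
\end{equation}
The name refers to the profile of $\phi$. We take the cross-section $s=0$ to be connected and assume $\cH\neq0$ on it. The surface gravity is
\begin{equation}
\kappa=\lim_{s\to0}\big|\nabla\sqrt{-\xi^2}\big|=n_1/N .
\end{equation}
No spatial symmetry is assumed, and $\kappa$ and $X$ may depend on $x^a$. Rotation is included, because $\xi$ is the horizon generator. All five solutions in \cite{HLSV} are of this type.

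Let $D_a$, $\Delta$ and $\cR$ be the derivative, Laplacian and scalar curvature of $\sigma_{ab}$. Set
\begin{equation}
e_{ab}=\tfrac12\dot\sigma_{ab},\quad \eta_a=\frac{\sigma_{ab}\dot w^b}{2n},\quad {\cal E}=\frac{\dot A_t-w^a\dot A_a}{Nn},
\end{equation}
and $e=e^a_a$. All of these are smooth at $s=0$. The gravitational Lagrangian density is
\begin{align}\label{Lrad}
\mathsf L={}&\sqrt\sigma\,\dot n\,(C+2Ze)+n\sqrt\sigma\,\big[U+Ce\nonumber\\
&+Z(e^2-e_{ab}e^{ab}+2\eta_a\eta^a)+BR_h\big],
\end{align}
where $R_h=\cR-2\Delta n/n+O(w^2/n^2)$. The momenta conjugate to $n$, $w^a$, $\sigma_{ab}$ and $A_i$ are
\begin{equation}\label{mom}
\begin{gathered}
p_n=\sqrt\sigma\,(C+2Ze),\qquad p_a=2\sqrt\sigma\,Z\eta_a,\\
p^{ab}=\sqrt\sigma\,Z\dot n\,\sigma^{ab}+O(s),\\
\Pi^t=4\sqrt\sigma\,{\cal E},\qquad \Pi^a=O(s^2).
\end{gathered}
\end{equation}
They are also smooth at $s=0$. Since $Zn_1=\cH\kappa$,
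\begin{equation}\label{pab}
p^{ab}\big|_{s=0}=\cH\kappa\,\sqrt\sigma\,\sigma^{ab}.
\end{equation}
This is how the combination \eqref{T} enters both laws.

\head{Zeroth and first laws}

We read the zeroth law from the momentum constraint, as in the membrane paradigm \cite{Price}. For any compactly supported $\epsilon^a(x)$, the constraint \eqref{E2} with its Maxwell term, together with Gauss's law, gives on each level set
\begin{equation}
\int\!\big(p_n\pounds_\epsilon n+p_a\pounds_\epsilon w^a+p^{ab}\pounds_\epsilon\sigma_{ab}+\Pi^i\pounds_\epsilon A_i\big)=0 .
\end{equation}
As $s\to0$, the fields $n$, $w^a$, $A_t$ and $\Pi^a$ vanish, so only the third term survives. By \eqref{pab}, $\int\sqrt\sigma\,\cH\kappa\,D_a\epsilon^a=0$ for every $\epsilon^a$. This proves the following.

\smallskip\noindent\textbf{Zeroth law.} \emph{In any theory \eqref{L}, the temperature $T=\cH\kappa/2\pi$ is constant on a conical horizon.}\smallskip

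The proof is exact in the couplings and says nothing about $\kappa$ alone. If $\kappa$ does vary, the Codazzi identity gives $R_{\mu a}\nu^\mu\simeq-\partial_a\kappa/n$. The curvature then diverges as $1/s$, at the same rate as $\Box\phi$.

For the first law, consider a smooth family of solutions with compact conical horizons and globally defined $A$. We use the surface charge $k_\xi=\delta Q_\xi-\xi\cdot\Theta$ of the solution phase space method \cite{Wald,SPSM}, with $\xi$ held fixed. Three standard properties are needed when $\xi$ preserves the whole family. The form $k_\xi$ is closed. Its integral is unchanged by total derivatives in the Lagrangian or in $\Theta$. Its integral is also unchanged by diffeomorphisms and gauge transformations that commute with $\xi$.

We may therefore use \eqref{Ldec} near the horizon and compare solutions at equal $\phi$. On a level set, $\Theta$ is $\pi^{ij}\delta h_{ij}+\Pi^i\delta A_i$. The constraints turn the Noether current of any tangential vector $\zeta$ into $\partial_i(2\pi^i_j\zeta^j+\Pi^iA_j\zeta^j)$, so the Noether charge has the Brown--York form \cite{BY}. Using $2\pi^t_t=np_n+w^ap_a$, we obtain
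\begin{align}\label{charge}
16\pi\GN\,\delta H_\xi=\int\big(&p^{ab}\delta\sigma_{ab}+\Pi^a\delta A_a-n\,\delta p_n\nonumber\\
&-w^a\delta p_a-A_t\,\delta\Pi^t\big).
\end{align}
The orientation is the one that gives $\delta H_\xi=\delta M$ for Schwarzschild.

At infinity, $\delta H_\xi=\delta M-\Omega\,\delta J-\Phi\,\delta Q$ by the definition of the charges. At the horizon, a variation at fixed $\phi$ equals the variation at fixed $s$ minus $\delta\ph\,\partial_s$, so all the varied momenta are bounded. A change of $\Omega$ adds a $\phi$-independent axial Killing vector to $w^a$, and a change of $\Phi$ adds a constant to $A_t$. Neither affects the momenta. Hence only the first term of \eqref{charge} survives as $s\to0$. The zeroth law lets us take $\cH\kappa$ out of the integral, with the following result.

\smallskip\noindent\textbf{First law.} \emph{Let $\cA$ be the horizon area, and let $\dot\cA=\int\sqrt\sigma\,e$ be its outward derivative with respect to $\phi$. Then}
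\begin{equation}\label{first}
\delta M-\Omega\,\delta J-\Phi\,\delta Q=\frac{T}{4\GN}\big(\delta\cA-\dot\cA\,\delta\ph\big).
\end{equation}

The law proposed in \cite{HLSV} thus holds if and only if $\dot\cA\,\delta\ph=0$. This is so in two broad cases. First, by the Gauss identity the curvature contains $e_{ab}/s$, so bounded curvature forces $e_{ab}=0$ on the horizon. Second, the $1/s$ term of \eqref{E1} is
\begin{equation}\label{e0}
C'+2Z'e=0\quad\text{at } s=0,
\end{equation}
so $e=0$ whenever $C'=0$ and $Z'\ne0$, even if $\kappa$ is not uniform.

As a check on the extra term, take $\cG=\cG(\phi)$ and $G_3=0$. Then \eqref{e0} gives $e=-\cG_\phi/\cG$, and the right side of \eqref{first} becomes Wald's expression $\kappa\,\delta(\cG\cA)/8\pi\GN$.

\head{Horizon equation and rigidity}

From now on we take $\cG=\cG(X)$ and $G_3=0$, so that $C=0$ and $V=G_2(\phi,X)$. This class contains all the examples of \cite{HLSV}.

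Consider a conical horizon on which $e_{ab}=0$. Write $e=e_1s+O(s^2)$ and $W=2{\cal E}^2+F_{ab}F^{ab}$. The Maxwell density is $Nn\sqrt\sigma\,[2{\cal E}^2-F_{ab}F^{ab}+O(s^2)]$. Adding it to \eqref{Lrad} and varying $n$ and $N$ gives, at $s=0$,
\begin{align}
2Z(e_1+\eta_a\eta^a)&=U-NW+B\cR-2\Delta B,\label{h1}\\
2Z'(e_1+\eta_a\eta^a)&=-U'+W-B'\Big(\cR-\frac{2\Delta n_1}{n_1}\Big).\label{h2}
\end{align}
The rotation enters both equations through the same combination, which we eliminate. The zeroth law gives $n_1\propto1/Z$, and so
\begin{equation*}
Z\,\frac{\Delta n_1}{n_1}=-\Delta Z+\frac{2|DZ|^2}{Z}.
\end{equation*}
The second derivatives of $N$ now cancel, because $B'\Delta Z-Z'\Delta B=(B'Z''-Z'B'')|DN|^2$. With $B'=NZ$ we arrive at the \emph{horizon equation}
\begin{multline}\label{HE}
(\cH V)'+(\cG\cH)'\,\cR-\cH'W\\
=2\big(3NZ'^2+ZZ'-NZZ''\big)|DN|^2 .
\end{multline}
In spherical symmetry this is the horizon value of the known algebraic equation for $X(r)$ \cite{KT}. In general it links variations of $X$ to the shape of the horizon, and it does not contain the rotation. We denote the $N$-derivative of its left side in vacuum by
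\begin{equation}
\Xi=(\cH V)''+(\cG\cH)''\cR .
\end{equation}

We next ask which of these horizons are regular, and here we do not assume that $\phi$ is constant on the horizon. Call a solution \emph{regular} if the following hold. The metric and Maxwell field are smooth at a bifurcate Killing horizon with a compact connected bifurcation surface. The scalar is invariant under the horizon generator. It is smooth in $x^a$ and in the proper distance $\rho\ge0$ from that surface:
\begin{equation}\label{phiexp}
\phi=\phi_0(x)+\phi_1(x)\rho+O(\rho^2).
\end{equation}
A scalar that is smooth in spacetime has $\phi_1=0$, and then Wald's analysis applies. The remaining case is very restricted.

\smallskip\noindent\textbf{Rigidity.} \emph{Suppose that a regular solution has $\phi_1\ne0$ and $\cH\,\cG'\cH'\neq0$ at one point of the bifurcation surface.}

\emph{(i) Both $\phi_0$ and $\phi_1$ are constant. The horizon is conical, with uniform $X$ and $e_{ab}=0$.}

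\emph{(ii) If also $F_{\mu\nu}=0$ and $(\cG\cH)'\ne0$ on the horizon, then $\cR$ is constant, whether or not the horizon rotates.}

\emph{(iii) Suppose in addition that $d=4$, the horizon is a topological sphere, $\Xi\ne0$, and the solution is static and analytic in $(\rho,x)$. Then it is spherically symmetric in a neighbourhood of the horizon.}\smallskip

Part (ii) follows at once from (i) and \eqref{HE}. Parts (i) and (iii) are proved in the supplemental material. No asymptotic condition is used.

By (i), the first law with temperature \eqref{T} and entropy $\cA/4\GN$ holds for every smooth family of such regular black holes. By (ii), in four dimensions none of the vacuum ones is a small deformation of a given rotating Kerr black hole, whose horizon curvature is not constant. Part (iii) contrasts with Einstein gravity, where external sources distort static horizons without making them singular \cite{GH}.

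\head{Examples}

\noindent\textbf{Example 1:} Take $\cG=1+2\gamma X$ and $G_2=4\alpha X-2\Lambda$. Then $\cH=1-2\gamma X$ and $\cG\cH=1-4\gamma^2X^2$. For uniform $X$, Eq.~\eqref{HE} is linear in $X$ and gives
\begin{equation}\label{Hex}
\cH=1-\frac{2(\alpha+\gamma\Lambda)+\gamma W}{2(2\alpha+\gamma\cR)} .
\end{equation}
This reproduces, without the bulk solutions, the four nontrivial temperature factors in \cite{HLSV}. For instance, the charged black hole with $\alpha=\Lambda=0$ has $\cR=2/r_{\rm H}^2$ and $W=2q^2/r_{\rm H}^4$, so $\cH=1-q^2/2r_{\rm H}^2$. The BTZ-like black hole has $\cR=W=0$, so $\cH=(\alpha-\gamma\Lambda)/2\alpha$ for any spin. The charged brane and the neutral spherical solution follow from $\cR=0$ and from $W=0$, respectively.

\smallskip\noindent\textbf{Example 2:} Let $d=4$, and let $\cG(X)$ and $G_2(X)$ be analytic. Take a static spherical vacuum black hole with a conical horizon, analytic in $s$, such that $e_{ab}=0$, $\Xi\neq0$ and $(\cG\cH)'\neq0$ on the horizon. The neutral solutions of Example 1 with $\alpha/\gamma>0$ and $\cH\ne0$ qualify, since $\Xi$ is a nonzero multiple of $2\alpha+\gamma\cR$.

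The supplemental material shows that for each $\ell\ge2$ the linearized field equations have a static solution, given by a convergent series in $s$, whose horizon values are
\begin{equation}\label{tidal}
\begin{gathered}
\delta\sigma_{ab}=2Y_{\ell m}\sigma_{ab},\qquad
\delta\cR=\frac{2(\ell-1)(\ell+2)}{r_{\rm H}^2}Y_{\ell m},\\
\delta N=-\frac{(\cG\cH)'}{\Xi}\,\delta\cR,\qquad
\frac{\delta\kappa}{\kappa}=-\frac{\cH'}{\cH}\,\delta N .
\end{gathered}
\end{equation}
For any differentiable function $f(X)$ it follows that
\begin{equation}
\delta(f\kappa)=\cH\kappa\,(f/\cH)'\,\delta N ,
\end{equation}
where $\delta N$ is a nonzero multiple of $Y_{\ell m}$. Along a family of such backgrounds with varying radius, \eqref{HE} shows that the horizon value of $X$ fills an interval. We conclude:

\smallskip\noindent\textbf{Uniqueness.} \emph{If $f(X)\kappa$ obeys the zeroth law on these deformed black holes, then $f$ is a constant multiple of $\cH$ on that interval.}\smallskip

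In particular, $\kappa/2\pi$ fails the zeroth law whenever $\cH'\neq0$.

\smallskip\noindent\textbf{Example 3:} Non-uniform $\kappa$ also occurs in exact solutions. Let $d=3$, choose any $\cG(X)$ with $\cH\neq0$, and set
\begin{equation}
G_2=\frac{2(\cH+2X\cH_X)}{L^2\cH^4},
\end{equation}
with $L$ a constant. Using $N$ as a coordinate, a solution is
\begin{equation}\label{exact}
ds^2=N^2d\phi^2-\frac{N^2\phi^2}{\cH^2}\,dt^2+\frac{L^2\cH^4}{N^2}\,dN^2 .
\end{equation}
To verify it, write the last term as $dx^2$ and put $v=1/Z$. Then $n=v\phi$, $N_x=1/(LNZ^2)$, $B_x=v/L$ and $U=2v_x/L$. The only nonzero momentum is $\pi^x_x=1$, so \eqref{E2} holds. Equations \eqref{E3} and \eqref{E1} reduce to
\begin{equation*}
U=2B_{xx},\qquad U=\frac{2v_xB_x}{v},\qquad U'=\frac{2B'v_{xx}}{v},
\end{equation*}
and each follows by substitution.

For $\cG=1$ the metric is AdS$_3$ in Rindler slicing. In general it has a noncompact conical horizon at $\phi=0$. There $\kappa=1/\cH(N)$ varies with position, while $T=1/2\pi$.

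\head{Discussion and Outlook}

The temperature \eqref{T} is a consequence of the field equations. It is uniform on every conical horizon, it is the coefficient of the area variation in the first law, and no inequivalent multiple $f(X)\kappa$ is uniform on the distorted horizons of Example 2. The rigidity theorem explains why exact black holes had not revealed this. A regular horizon has uniform $X$, and so cannot distinguish one factor $f(X)$ from another.

Our results also refine the interpretation of $T$. The effective metric of gravitons in \cite{HLSV} is conformal to $h_{\mu\nu}+(\cG/\cH)\nu_\mu\nu_\nu$. Its Killing surface gravity is
\begin{equation}
\kappa\sqrt{\cH/\cG}=2\pi T/\sqrt{\cG\cH}.
\end{equation}
HLSV obtain the remaining factor $\sqrt{\cG\cH}$ by rescaling the binormal. This factor is essential, because $\cG\cH$ is not uniform on the horizons \eqref{tidal}. A metric with surface gravity $2\pi T$ and horizon area $\cA$ is instead $h_{\mu\nu}+\cH^{-2}\nu_\mu\nu_\nu$. We have established $T$ as the temperature of black hole mechanics. We have not shown that any field radiates at this temperature, and we have not proved a second law.

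These are statements about stationary solutions and do not imply stability. Spherical black holes with $X\ne0$ on the horizon generically have a ghost or gradient instability near it \cite{MTT}. The coefficient that controls the instability is $\cG\cG_{XX}+\cG_X^2$. It also controls rigidity, since
\begin{equation}
\partial_X(\cG\cH)=-2X(\cG\cG_{XX}+\cG_X^2).
\end{equation}

Finally, the solutions of Example 2 are linearized and are constructed near the horizon. We have not built a fully nonlinear, asymptotically flat or AdS black hole with non-uniform $\kappa$. It also remains open whether a four-dimensional rotating solution can combine such asymptotics with the round horizon that regularity demands.

\head{\large Supplemental Material}

\head{Regular horizons: proof of (i)}

Normal geodesics from the bifurcation surface give coordinates in which
\begin{equation*}
ds^2=d\rho^2-n^2dt^2+\sigma_{ab}(dx^a+w^adt)(dx^b+w^bdt),
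\end{equation*}
with $n=\kappa\rho+O(\rho^3)$, $w^a=O(\rho^2)$ and $\partial_\rho\sigma_{ab}=O(\rho)$. Let $u=\xi/|\xi|$, and complete it to a $\xi$-invariant orthonormal frame that converges as $\rho\to0$ at $t=0$. The Riemann tensor and the Maxwell stress tensor are bounded in this frame. The function $X$ is smooth in $(\rho,x)$.

Work near a point where $\phi_1\ne0$ and $\cG'\cH'\neq0$. There $X<0$, so \eqref{E1}--\eqref{E3} apply. For $\cG=\cH=1$ and $V=0$ they are the components of the spacetime Einstein tensor, which is bounded. Subtract $\cH$ times these components from the general equations. The second derivatives of $N$ cancel because $B'=\cH$. With $\Sigma^i_j=K\delta^i_j-K^i_j$, what remains is
\begin{align}
\cH'(K^2-K_{ij}K^{ij})&=O(1),\label{r1}\\
\cH'\,\Sigma^j_i\,\cD_jN&=O(1),\label{r2}\\
\cH'(\nu\!\cdot\!\nabla N)\,\Sigma^i_j+(\cG-\cH)\,\mathsf G^i_j&=O(1).\label{r3}
\end{align}

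Only one frame component of $\phi_{\mu\nu}$ is unbounded:
\begin{equation*}
\phi_{uu}=-\nabla\ln|\xi|\cdot\nabla\phi=-\phi_1/\rho+O(1).
\end{equation*}
To see this, note that $\xi_\mu dx^\mu=-|\xi|^2(dt+\omega)$ with $\omega$ smooth, so the mixed components are $O(\rho)$. The components orthogonal to $u$ form the Hessian of $\phi$ on the space of orbits of $\xi$. That space has the smooth metric $d\rho^2+\sigma_{ab}|_{\rho=0}\,dx^adx^b+O(\rho^2)$.

Let $I,J$ label the $d-2$ frame directions orthogonal to $u$ and $\nu$. Let $k_{IJ}$ be the limit of $K_{IJ}$ at $\rho=0$, with trace $k$, and put $\vartheta=N\phi_1\ne0$. Up to bounded terms,
\begin{equation*}
\begin{gathered}
K^2-K_{ij}K^{ij}=2\vartheta k/\rho,\qquad \Sigma_{IJ}=\vartheta\,\delta_{IJ}/\rho,\\
\mathsf G_{IJ}=\vartheta\,(k_{IJ}-k\,\delta_{IJ})/\rho ,
\end{gathered}
\end{equation*}
where the last relation is the Gauss identity. The $1/\rho$ terms of \eqref{r1} and \eqref{r2} give $k=0$ and $\cD_IN=0$. The trace of \eqref{r3} over $I,J$ then gives $\nu\cdot\nabla N=0$. Its traceless part gives $k_{IJ}=0$, because $\cG-\cH=-N\cG'\neq0$. By \eqref{hess}, the Hessian on the space of orbits vanishes at $\rho=0$:
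\begin{equation}\label{flat}
D_aD_b\phi_0=0,\qquad D_a\phi_1=0,\qquad \partial_\rho^2\phi=0 .
\end{equation}

Hence $\phi_1$ and $X=-\frac12(\phi_1^2+|D\phi_0|^2)$ are locally constant on the open subset of the bifurcation surface where $\phi_1\ne0$ and $\cG'\cH'\ne0$. By continuity, each component of this subset is also closed, so it is the whole surface. On a compact connected surface, \eqref{flat} forces $\phi_0$ to be constant.

Reversing the sign of $\phi$ if necessary, we have $\phi=\ph+\phi_1\rho+O(\rho^3)$ with $\phi_1>0$. The vector $N^2\nabla\phi=\phi_1^{-1}\partial_\rho+O(\rho^2)$ is smooth in $(\rho,x)$ and commutes with $\xi$. Dragging $(t,x^a)$ along it produces coordinates that satisfy \eqref{conical}, with $e_{ab}=0$ at $s=0$. This proves (i).

\head{Static solutions near the horizon}

Take $d=4$, $C=0$, $w^a=0$ and $F_{\mu\nu}=0$, with $e_{ab}=0$ at $s=0$. The variables
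\begin{equation*}
\lambda=\ln(n/s),\qquad \chi=Zs\,\dot n/n,\qquad z^a_b=Ze^a_b/s
\end{equation*}
are smooth at $s=0$. Let $z$ and $\hat z^a_b$ be the trace and traceless part of $z^a_b$. The definitions, together with \eqref{E3} and \eqref{E1}, give
\begin{equation}\label{sys}
\begin{aligned}
s\dot\sigma_{ab}&\approx0,\\
s\dot\lambda&=\chi/Z-1,\\
s\dot\chi&\approx\chi-\chi^2/Z,\\
s\dot z&\approx-z+\tfrac12(U+B\cR)-\Delta B,\\
s\dot{\hat z}^a_b&\approx-\Big(1+\frac\chi Z\Big)\hat z^a_b-\Big[D^aD_bB+\frac Bn D^aD_bn\Big]^{\rm TF},\\
0&\approx U'+B'\Big(\cR-\frac{2\Delta n}{n}\Big)+\frac{2Z'}{Z^2}\chi z .
\end{aligned}
\end{equation}
Here TF means traceless part. The symbol $\approx$ omits $s^2$ times a smooth function of $s$, the variables, $N$ and their angular derivatives. That function is analytic if the couplings are. In the last equation the omitted term is $s^2Z'(z^2-z^a_bz^b_a)/Z^2$.

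At $s=0$ the system fixes $\chi$, $z$ and $\hat z$ in terms of $\sigma_{ab}$, $N$ and $n_1$. For a round horizon with constant $N$ and $n_1$ it gives
\begin{equation}\label{data}
\begin{gathered}
\chi=Z,\qquad \hat z=0,\\
U+B\cR=2z,\qquad U'+B'\cR=-2Z'z/Z .
\end{gathered}
\end{equation}

\noindent\textbf{Absence of resonances.} Linearize \eqref{sys} about these data and evaluate the coefficients at $s=0$. We claim that, if $\Xi\neq0$, the resulting system has no nonzero solution proportional to $s^j$ with $j\ge1$.

Write $\mu=\delta N$. The first four equations and \eqref{data} give
\begin{equation*}
\begin{gathered}
\delta\sigma_{ab}=0,\qquad \delta\chi=\frac{Z'\mu}{j+1},\qquad \delta\lambda=-\frac{Z'\mu}{(j+1)Z},\\
\delta z=-\frac{Z'z\,\mu/Z+B'\Delta\mu}{j+1}.
\end{gathered}
\end{equation*}
The last equation gives
\begin{multline}\label{lincon}
\Big(U''+B''\cR+\frac{2Z''z}{Z}-\frac{4Z'^2z}{Z^2}\Big)\mu\\
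-2B'\Delta\delta\lambda+\frac{2Z'}{Z^2}\big(z\,\delta\chi+Z\,\delta z\big)=0 .
\end{multline}
Since $z\,\delta\chi+Z\,\delta z=-ZB'\Delta\mu/(j+1)$, the second line vanishes identically. By \eqref{data}, the coefficient of $\mu$ is $[(ZU)''+(ZB)''\cR]/Z=\Xi/Z$. Hence $\mu=0$, and with it $\delta\chi=\delta\lambda=\delta z=0$. The fifth equation then reads $(j+2)\,\delta\hat z=0$, which proves the claim.

\smallskip\noindent\textbf{Proof of (iii).} For a static solution we may take $w^a=0$. By (i), (ii) and the zeroth law, the horizon is round and $N$ and $n_1$ are constant on it. Act on $x^a$ with any rotation of the round sphere. The result is a second solution of \eqref{sys} with the same values at $s=0$.

If the two Taylor series in $s$ differed, their lowest order difference would solve the linearized system above for some $j\ge1$. This is impossible, so the series agree, and by analyticity so do the solutions. The solution is therefore $SO(3)$ invariant. Comparing transverse expansions in this way is a known route to uniqueness at Killing horizons in Einstein gravity \cite{Mars}.

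\smallskip\noindent\textbf{Construction of \eqref{tidal}.} Linearize the full system \eqref{sys} about the spherical background, and expand in even parity harmonics with fixed $\ell\ge2$. The last equation is algebraic in $\mu$, with coefficient $\Xi/Z+O(s)$, so we can solve it for $\mu$.

Six amplitudes remain: two in $\delta\sigma_{ab}$ and one each in $\delta\lambda$, $\delta\chi$, $\delta z$ and $\delta\hat z$. They obey
\begin{equation*}
s\,\dot{\mathbf v}=\mathsf M(s)\,\mathbf v,
\end{equation*}
with $\mathsf M$ analytic at $s=0$. By the absence of resonances, no positive integer is an eigenvalue of $\mathsf M(0)$. Every $\mathbf v_0\in\ker\mathsf M(0)$ therefore extends to a unique formal power series solution. For a linear system with a simple pole, every such series converges near $s=0$ (\cite{CL}, Ch.~4, Theorem 3.1).

Choose $\delta\sigma_{ab}$ and $\mu$ at $s=0$ as in \eqref{tidal}. Set $\delta\lambda=-Z'\mu/Z$ and $\delta\chi=Z'\mu$, and take $\delta z$ and $\delta\hat z$ from the fourth and fifth equations of \eqref{sys}. The last equation then becomes the linearization of \eqref{HE}, namely $\Xi\mu+(\cG\cH)'\delta\cR=0$, which holds. These data thus lie in $\ker\mathsf M(0)$. They give $\delta\ln\kappa=\delta\lambda-\mu/N=-\cH'\mu/\cH$.

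It remains to check \eqref{E2}. The action is invariant under $\phi$-independent diffeomorphisms of the level sets. Noether's theorem then makes $\sqrt{-h}\,\cD_jP^j_a$ independent of $\phi$ when \eqref{E1} and \eqref{E3} hold. At $s=0$ it equals $\sqrt\sigma\,\partial_a(Zn_1)$, which vanishes for our choice of $\delta\lambda$. The components with a single $t$ index vanish by time reversal.

\head{Quintic terms}

In four dimensions the quintic Horndeski Lagrangian shifts the coefficients in \eqref{Ldec} and adds \cite{Gleyzes}
\begin{equation*}
c_1\big(K^3-3KK_{ij}K^{ij}+2K^i_jK^j_kK^k_i\big)+c_2\,\mathsf G^{ij}K_{ij},
\end{equation*}
where $c_1$ and $c_2$ are functions of $(\phi,N)$. The action still contains $\dot h_{ij}$ only algebraically, so the momentum constraint and \eqref{charge} keep their form.

Suppose that $e_{ab}=0$ on the horizon throughout the family. In an orthonormal frame the new terms add two pieces to $P^i_j$. One is a multiple of $\mathsf G^i_j$, which is smooth at $s=0$. The other is an antisymmetrized product of two factors of $E^i_j$. In it the singular entry $\dot n/n$ occurs at most once, and always multiplied by $e_{ab}$, so this piece is smooth too.

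Thus $p_n$ and $p_a$ remain smooth, and $p^{ab}$ changes only at order $s$. The proofs of the zeroth and first laws are unchanged. Both laws hold for such horizons in every Horndeski theory, with $\dot\cA=0$ and with $\cH$ the total coefficient of $K^2-K_{ij}K^{ij}$.

\begin{thebibliography}{99}
\bibitem{Horndeski} G.~W.~Horndeski, Int. J. Theor. Phys. \textbf{10}, 363 (1974).
\bibitem{Rinaldi} M.~Rinaldi, Phys. Rev. D \textbf{86}, 084048 (2012), arXiv:1208.0103.
\bibitem{Cisterna} A.~Cisterna and C.~Erices, Phys. Rev. D \textbf{89}, 084038 (2014), arXiv:1401.4479.
\bibitem{Babichev} E.~Babichev, C.~Charmousis and A.~Leh\'ebel, JCAP \textbf{04}, 027 (2017), arXiv:1702.01938.
\bibitem{BCH} J.~M.~Bardeen, B.~Carter and S.~W.~Hawking, Commun. Math. Phys. \textbf{31}, 161 (1973).
\bibitem{Wald} R.~M.~Wald, Phys. Rev. D \textbf{48}, 3427 (1993); V.~Iyer and R.~M.~Wald, Phys. Rev. D \textbf{50}, 846 (1994).
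\bibitem{Feng} X.-H.~Feng, H.-S.~Liu, H.~L\"u and C.~N.~Pope, arXiv:1509.07142; Phys. Rev. D \textbf{93}, 044030 (2016), arXiv:1512.02659.
\bibitem{HLSV} K.~Hajian, S.~Liberati, M.~M.~Sheikh-Jabbari and M.~H.~Vahidinia, ``On Black Hole Temperature in Horndeski Gravity,'' arXiv:2005.12985.
\bibitem{MM} M.~Minamitsuji and K.~Maeda, ``Black hole thermodynamics in Horndeski theories,'' arXiv:2308.01082.
\bibitem{Liu} J.-Z.~Liu, S.-P.~Wu, S.-W.~Wei and Y.-X.~Liu, ``Black Hole Entropy Beyond the Wald Term in Nonminimally Coupled Gravity,'' arXiv:2605.22429.
\bibitem{Sang} A.~Sang and J.~Jiang, ``Black Hole Zeroth Law in Horndeski Gravity,'' arXiv:2110.00903.
\bibitem{Paul} R.~Paul and K.~Bhattacharya, ``Zeroth law of black hole mechanics in general Horndeski theories,'' arXiv:2611.09984.
\bibitem{Candan} H.~Candan and P.~Grandcl\'ement, ``A new class of rotating black hole solutions endowed with a scalar hair,'' arXiv:2610.26678.
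\bibitem{Gleyzes} J.~Gleyzes, D.~Langlois, F.~Piazza and F.~Vernizzi, JCAP \textbf{08}, 025 (2013), arXiv:1304.4840.
\bibitem{Price} R.~H.~Price and K.~S.~Thorne, Phys. Rev. D \textbf{33}, 915 (1986).
\bibitem{SPSM} K.~Hajian and M.~M.~Sheikh-Jabbari, Phys. Rev. D \textbf{93}, 044074 (2016), arXiv:1512.05584.
\bibitem{BY} J.~D.~Brown and J.~W.~York, Phys. Rev. D \textbf{47}, 1407 (1993).
\bibitem{KT} T.~Kobayashi and N.~Tanahashi, PTEP \textbf{2014}, 073E02 (2014), arXiv:1403.4364.
\bibitem{GH} R.~Geroch and J.~B.~Hartle, J. Math. Phys. \textbf{23}, 680 (1982).
\bibitem{MTT} M.~Minamitsuji, K.~Takahashi and S.~Tsujikawa, arXiv:2201.09687 and arXiv:2204.13837; A.~De~Felice and S.~Tsujikawa, arXiv:2607.08228.
\bibitem{Mars} M.~Mars and G.~S\'anchez-P\'erez, ``Transverse expansion of the metric at null hypersurfaces I,'' arXiv:2405.05377.
\bibitem{CL} E.~A.~Coddington and N.~Levinson, \emph{Theory of Ordinary Differential Equations} (McGraw-Hill, 1955).
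\end{thebibliography}

\end{document}
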